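\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\grrk}{rk^{\bullet}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\im}{im}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lh}{{}^{\ell}h}
\newcommand{\lch}{{}^{\ell}\check{h}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Tilting composition series via transversality}
\author{Claude}
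\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Baine and Hone showed that the graded composition multiplicities of mixed tilting sheaves on a flag variety are the Betti numbers of motivic geometric extensions on Richardson varieties for the Langlands dual group. We give a short proof, valid in every characteristic, whose geometric half replaces weights and point counts by one tangent space computation. The proof also shows that the motivic geometric extension on a Richardson variety is the ordinary one.
\end{abstract}

\section{Introduction}

Modular Koszul duality translates the standard filtrations of tilting sheaves on a flag variety into stalks of parity sheaves for the Langlands dual group \cite{AR16,AMRW19,RV24}. Composition series are harder to read off. Baine and Hone \cite{BH26} discovered that they are governed by Richardson varieties, and the purpose of this paper is to simplify the proof of their theorem.

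\medskip
Let $G$ be a connected complex reductive group, let $z\leq x$ be elements of its Weyl group, and let $\Bbbk$ be a field of characteristic $\ell\geq 0$. Write $\overline{T}_x$ and $\overline{L}_z$ for the corresponding indecomposable tilting and simple perverse $\Bbbk$-sheaves on $G/B$. The Richardson variety $X_x^z\subseteq G/B$ carries a self-dual sheaf $\sE_x^z$, defined in \cite{BH26} as a motivic version of the geometric extension of Hone--Williamson and McNamara \cite{HW25,McN23}. We recall the definition in Section \ref{Ssec: extensions}. When $\ell=0$ it gives the intersection cohomology sheaf. A check marks objects attached to the dual group $\check G$.

\begin{thm}[Baine--Hone]\label{Thm: ungraded}
If $\ell$ is zero or good for $G$, then
\[
[\overline{T}_x:\overline{L}_z]=\rank\bH^{\bullet}(\check{\sE}_x^z).
\]
\end{thm}

This follows by forgetting the grading in their main theorem, which concerns the mixed tilting sheaves $T_x$ and mixed simple sheaves $L_z\langle i\rangle$ of Achar and Riche \cite{AR16}.

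\begin{thm}[Baine--Hone]\label{Thm: main}
For all $\ell\geq 0$ and $i\in\Z$,
\[
[T_x:L_z\langle i\rangle]=\rank\bH^{i}(\check{\sE}_x^z).
\]
\end{thm}

Along the way we reprove the other two theorems in the introduction of \cite{BH26}. The first expresses the Betti numbers through $\ell$-Kazhdan--Lusztig polynomials $\lh_{y,x}$. For $\ell=0$ it is due to Proudfoot \cite[Theorem 4.3]{Pro18} and to Dyer and Lusztig \cite{DL23}. A bar denotes the substitution $v\mapsto v^{-1}$, and $r_{y,y'}=v^{|y'|-|y|}R_{y,y'}(v^{-2})$ is the rescaled $R$-polynomial.

\begin{thm}\label{Thm: ranks}
The module $\bH^\bullet(\sE_x^z)$ is free, lies in degrees congruent to $|x|-|z|$ modulo $2$, and has graded rank
\[
\sum_{z\leq y\leq x}\overline{\lh_{y,x}}\;\lh_{w_0y,w_0z}
=\sum_{z\leq y\leq x}\lh_{y,x}\;\overline{\lh_{w_0y,w_0z}}
=\sum_{z\leq y\leq y'\leq x}\lh_{y',x}\;r_{y,y'}\;\lh_{w_0y,w_0z}.
\]
\end{thm}

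The second involves the self-dual indecomposable parity sheaves $\sE_x$ and $\sE^z$ on the Schubert variety $X_x$ and the opposite Schubert variety $X^z$. We display the cohomological shift by $N=\dim G/B$, which is left implicit in \cite{BH26}.

\begin{thm}\label{Thm: tensor}
The sheaf $\sE_x\otimes\sE^z(-N)$ is indecomposable and isomorphic to $\sE_x^z$.
\end{thm}

For $\ell>0$, the freeness and indecomposability assertions are additions to \cite{BH26}.

\medskip
The proof of Theorem \ref{Thm: main} has two halves. In Section \ref{Sec: JH} we compute the left side from BGG reciprocity, Ringel duality and Koszul duality. This short calculation is the one in \cite[\S2.2]{BH26}. The simplification is in Section \ref{Sec: geometry}, which treats the right side.

Baine and Hone compute the right side by the method of \cite{Pro18,DL23}. They prove that their extension is Zariski local, find its stalks from the local product theorem of Knutson, Woo and Yong \cite{KWY13}, count points on open Richardson varieties, and apply the trace formula and Deligne's purity theorem. The tensor product description comes last, and needs a further compatibility between refined Gysin maps and the six functors. We use none of these steps. We begin with the tensor product and filter it by Schubert cells: the cell of $y$ contributes exactly the $y$-th term of the multiplicity formula. We then identify the tensor product with $\sE_x^z$ by pulling back along a single smooth map.

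The techniques have well-known precedents. The smooth map comes from Kleiman's transversality argument \cite{Kle74}, and Dyer and Lusztig use a closely related family to find intersection cohomology stalks \cite[\S3]{DL23}. Filtrations by attracting cells were applied to intersection cohomology by Kirwan \cite{Kir88}. Splitting long exact sequences by parity, and detecting summands by intersection forms, are methods of Juteau, Mautner and Williamson \cite{JMW14}.

\section{Composition multiplicities of tilting sheaves}\label{Sec: JH}

This section fixes notation, states the published results on parity and tilting sheaves that we need, and evaluates the left side of Theorem \ref{Thm: main}.

\subsection{Recollections on parity and tilting sheaves}

Choose opposite Borel subgroups $B=TU$ and $B^-=TU^-$ of $G$. Let $W$ be the Weyl group, with length function $|\cdot|$ and longest element $w_0$. Put $X=G/B$ and $N=|w_0|$. The cells $C_y=UyB/B$ and $C^y=U^-yB/B$ are affine spaces of dimensions $|y|$ and $N-|y|$, with closures $X_y$ and $X^y$. Let $i_y:C_y\hookrightarrow X$ be the inclusion.

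A sheaf means an object of the constructible derived category. All functors are derived, $\one$ is the constant sheaf, and $(1)$ is the cohomological shift. Sheaves on closed subvarieties are extended by zero. For a graded module $M$ we set $\grrk M=\sum_i\rank(M^i)v^i$.

The indecomposable parity sheaf $\sE_x$ has the following properties \cite[\S2.2, \S4.1]{JMW14}, \cite[\S2]{MR18}.
\begin{enumerate}
\item[(P1)] It is $B$-equivariant and Verdier self-dual, and restricts to $\one(|x|)$ on $C_x$. It is a summand of $\pi_*\one(|x|)$ for any Bott--Samelson resolution $\pi$ of $X_x$.
\item[(P2)] Both $i_y^*\sE_x$ and $i_y^!\sE_x$ are finite sums of sheaves $\one(n)$ with $n\equiv|x|$ modulo $2$.
\item[(P3)] Its restriction to an open union of Schubert cells is zero or indecomposable \cite[Proposition 2.11]{JMW14}.
\end{enumerate}
The Laurent polynomials $\lh_{y,x}$, which vanish unless $y\leq x$, are defined by the stalks:
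\begin{equation}\label{Eqn: stalk}
\overline{\lh_{y,x}}=\grrk H^\bullet\big(\sE_x(-|y|)\big)_{yB}.
\end{equation}
The $B^-$-equivariant sheaf $\sE^z$ is the translate of $\sE_{w_0z}$ by $w_0$.

\medskip
Mixed perverse $\Bbbk$-sheaves on $X$ form a graded highest weight category \cite{AR16}. We write $\langle1\rangle$ for its grading shift, and $L_y,\Delta_y,\nabla_y,P_y,T_y$ for its simple, standard, costandard, indecomposable projective and indecomposable tilting objects. Round brackets denote multiplicities in standard or costandard filtrations. BGG reciprocity \cite[Appendix A]{AR16} and Ringel duality (\cite[Proposition 4.11]{AR16}, \cite[\S10]{ARV20}) give, respectively, the two equalities
\begin{equation}\label{Eqn: Ringel}
[\nabla_y:L_z\langle i\rangle]=(P_z:\Delta_y\langle -i\rangle)=(T_{w_0z}:\nabla_{w_0y}\langle -i\rangle).
\end{equation}
Koszul duality \cite{AR16,AMRW19,RV24} is an equivalence of mixed derived categories taking $T_x$ to $\check{\sE}_x$ and $\nabla_y\langle i\rangle$ to $\check\nabla_y(i)$.\footnote{For $\ell=2$, \cite{RV24} assumes Demazure surjectivity. This holds once $G$ is replaced by a group with the same root system, connected centre and simply connected derived subgroup, which changes neither flag variety.} It identifies $(T_x:\Delta_y\langle i\rangle)=\dim\Hom(T_x,\nabla_y\langle i\rangle)$ with the coefficient of $v^i$ in $\lch_{y,x}$. As $T_x$ is Verdier self-dual, this says\footnote{Some sources invert the indices, multiply by $w_0$ on the right, or reverse the sign of $i$. This does not affect the outcome: $\lh_{y,x}$ is unchanged when both indices are inverted or conjugated by $w_0$, and the sum in Proposition \ref{Prop: JH} is bar invariant by Theorem \ref{Thm: ranks}.}
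\begin{equation}\label{Eqn: Koszul}
\sum_i(T_x:\nabla_y\langle -i\rangle)\,v^i=\lch_{y,x}.
\end{equation}

\subsection{Graded and ungraded multiplicities}\label{Ssec: multiplicities}

\begin{prop}[{\cite[\S2.2]{BH26}}]\label{Prop: JH}
We have
\[
\sum_i[T_x:L_z\langle i\rangle]\,v^i=\sum_{z\leq y\leq x}\overline{\lch_{y,x}}\;\lch_{w_0y,w_0z}.
\]
\end{prop}

\begin{proof}
Record $\langle i\rangle$ by $v^i$. By \eqref{Eqn: Koszul}, $\nabla_y$ occurs in a costandard filtration of $T_x$ with graded multiplicity $\overline{\lch_{y,x}}$. By \eqref{Eqn: Ringel} and \eqref{Eqn: Koszul}, $L_z$ occurs in $\nabla_y$ with graded multiplicity $\lch_{w_0y,w_0z}$. Multiply and sum over $y$.
\end{proof}

When $\ell$ is zero or good, there is an exact functor from mixed to ordinary perverse sheaves sending $T_x$ to $\overline T_x$ and each $L_z\langle i\rangle$ to $\overline L_z$ \cite[\S5.3]{AR16}. Then $[\overline T_x:\overline L_z]=\sum_i[T_x:L_z\langle i\rangle]$, so Theorem \ref{Thm: main} implies Theorem \ref{Thm: ungraded}.

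\section{Richardson varieties and transversality}\label{Sec: geometry}

Fix $z\leq x$, and put
\[
d=|x|-|z|,\qquad \cK=\sE_x\otimes\sE^z(-N).
\]
Section \ref{Ssec: Richardson} contains the tangent space computation. We find the cohomology of $\cK$ in Section \ref{Ssec: cohomology}, recall the definition of $\sE_x^z$ in Section \ref{Ssec: extensions}, and show that $\cK\cong\sE_x^z$ in Section \ref{Ssec: tensor}.

The argument applies in either of two settings. One may use complex varieties and coefficients $\Lambda=\Bbbk$. For $\ell>0$ one may instead follow \cite{BH26} and use split groups over a finite field $\F_q$, with $\ell\nmid q$, and \'etale sheaves with coefficients $\Lambda=\Z_\ell$. In the second setting we omit Tate twists, and statements about stalks, hypercohomology, parity and indecomposability are made over $\overline{\F}_q$. Properties (P1)--(P3) and \eqref{Eqn: stalk} hold in both settings, with the same polynomials \cite[\S2.5]{JMW14}, \cite[Part III]{RW18}. In all cases the maximal ideal of $\Lambda$ is $\ell\Lambda$. Thus over a field, ``divisible by $\ell$'' means ``zero''.

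\subsection{Recollections on Richardson varieties}\label{Ssec: Richardson}

The variety $X_x^z=X_x\cap X^z$ is geometrically irreducible of dimension $d$, and contains $C_x\cap C^z$ as a dense open subset \cite{Ric92}. Let $H=U\times U^-$, an affine space of dimension $2N$, and let $\pr:H\times X\to X$ be the projection. We use the transversality of opposite cells in the following form.

\begin{lem}\label{Lem: smooth}
The following maps are smooth, of relative dimensions $|y|$ and $N$:
\begin{align*}
\alpha_y&:U^-\times C_y\to X, & (u',p)&\mapsto u'p,\\
\mu&:H\times X\to X\times X, & (u,u',p)&\mapsto(up,u'p).
\end{align*}
\end{lem}

\begin{proof}
The varieties are smooth, so we need the differentials to be surjective. By equivariance it is enough to check this where the group coordinates are $1$. A point $p=gyB$ with $g\in U$ is fixed by $gTg^{-1}$, and on Lie algebras we have $\mathfrak g=\mathfrak u\oplus\mathrm{Ad}_g(\mathfrak t)\oplus\mathfrak u^-$. Hence
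\[
T_pX=\mathfrak g\cdot p=\mathfrak u\cdot p+\mathfrak u^-\cdot p.
\]
Since $\mathfrak u\cdot p\subseteq T_pC_y$, this shows that $d\alpha_y$ is onto. It also shows that $(\mathfrak u\cdot p)\oplus(\mathfrak u^-\cdot p)$ and the diagonal together span $T_pX\oplus T_pX$, so $d\mu$ is onto.
\end{proof}

Let $\pi:\widetilde X_x\to X$ and $\pi':\widetilde X^z\to X$ be Bott--Samelson resolutions of $X_x$ and $X^z$. They are equivariant for $B$ and $B^-$, and are isomorphisms over $C_x$ and $C^z$, respectively. Let $f:A=\widetilde X_x\times_X\widetilde X^z\to X$ be their fibre product. By equivariance, the map $\widetilde\mu(u,u',(a,a'))=(ua,u'a')$ gives a cartesian square
\begin{equation}\label{Eqn: square}
\begin{tikzcd}
H\times A\arrow[r,"\widetilde\mu"]\arrow[d,"\id\times f"'] & \widetilde X_x\times\widetilde X^z\arrow[d,"\pi\times\pi'"]\\
H\times X\arrow[r,"\mu"] & X\times X.
\end{tikzcd}
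\end{equation}
This recovers the resolution of \cite[Appendix A]{KLS14}.

\begin{cor}\label{Cor: resolution}
The map $f$ is a resolution of singularities of $X_x^z$.
\end{cor}

\begin{proof}
The map $\widetilde\mu$ is smooth by base change, so $A$ is smooth. As $\widetilde\mu$ is open, $f^{-1}(C_x\cap C^z)$ is dense in $A$. Finally, $f$ is proper and is an isomorphism over $C_x\cap C^z$.
\end{proof}

\subsection{The cohomology of the tensor product}\label{Ssec: cohomology}

We use the contraction lemma \cite{Spr84}, \cite[\S2.10]{Ach21}: if $\mathbb G_m$ acts linearly with positive weights on an affine space $V$, then $R\Gamma(V,\cF)\cong\cF_0$ for every equivariant sheaf $\cF$. A regular dominant cocharacter of $T$ acts in this way on $C_y$, with origin $yB$.

\begin{prop}\label{Prop: cohomology}
The module $\bH^\bullet(\cK)$ is free, lies in degrees congruent to $d$ modulo $2$, and
\[
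\grrk\bH^\bullet(\cK)=\sum_{z\leq y\leq x}\overline{\lh_{y,x}}\;\lh_{w_0y,w_0z}.
\]
\end{prop}

\begin{proof}
Fix $y\in W$ and put $\cG=i_y^*\sE^z(|y|-N)$. By $U^-$-equivariance,
\[
\alpha_y^*\sE^z(|y|)\cong\one_{U^-}(N)\boxtimes\cG.
\]
The left side is self-dual by Lemma \ref{Lem: smooth}, and the dual of the right side is $\one_{U^-}(N)\boxtimes\mathbb D\cG$. Restricting to $\{1\}\times C_y$ gives $\mathbb D\cG\cong\cG$. Since $\cG$ is $T$-equivariant, Verdier duality and contraction yield
\[
R\Gamma_c(C_y,\cG)\cong R\Gamma(C_y,\cG)^\vee\cong(\cG_{yB})^\vee.
\]
Now $\cG_{yB}$ is the stalk of $\sE_{w_0z}(-|w_0y|)$ at $w_0yB$. By (P2) and \eqref{Eqn: stalk}, its dual has free cohomology of graded rank $\lh_{w_0y,w_0z}$.

We have $i_y^*\cK=i_y^*\sE_x(-|y|)\otimes\cG$, and the first factor is a sum of shifted constant sheaves. So $\bH_c^\bullet(C_y,i_y^*\cK)$ is free, with
\[
\grrk\bH_c^\bullet(C_y,i_y^*\cK)=\overline{\lh_{y,x}}\;\lh_{w_0y,w_0z}.
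\]
By (P2) it lies in degrees congruent to $(|x|-|y|)+(|y|-|z|)=d$, whatever $y$ is. Build $X$ by adding one cell at a time, in order of dimension. All connecting maps in the resulting long exact sequences of compactly supported cohomology vanish by parity. Thus $\bH^\bullet(\cK)$ has a filtration whose subquotients are the modules $\bH_c^\bullet(C_y,i_y^*\cK)$.
\end{proof}

\subsection{Recollections on geometric extensions}\label{Ssec: extensions}

Let $g:M\to Y$ and $g':M'\to Y$ be proper, with $M$ and $M'$ smooth of pure dimension $n$. Call a morphism $g_*\one\to g'_*\one$ \emph{algebraic} if it lies in the image of the cycle class map
\[
\CH_n(M\times_YM')\otimes\Lambda\longrightarrow H^{\mathrm{BM}}_{2n}(M\times_YM',\Lambda)\cong\Hom(g_*\one,g'_*\one).
\]
Algebraic morphisms are closed under composition \cite[\S2]{CH00}. Explicitly, a subvariety $V$ with structure map $k:V\to Y$ acts by restriction, the fundamental class, and the trace:
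\[
g_*\one\to k_*\one_V\to k_*\omega_V(-2n)\to g'_*\omega_{M'}(-2n)=g'_*\one.
\]
Each of these arrows commutes with external products and with smooth base change on $Y$. So these two operations preserve algebraic morphisms. On cycles they are the exterior product and flat pullback.

Now let $g$ be a resolution of an irreducible variety $Y$. The algebraic endomorphisms of $g_*\one$ form a finite $\Lambda$-algebra $R$. Choose a primitive idempotent $e\in R$ which is the identity over a dense open subset of $Y$. Following \cite[\S3.3]{BH26}, we define
\[
\sE(Y)=\im(e),\qquad \sE_x^z=\sE(X_x^z)(d).
\]

For completeness we include the argument of \cite{HW25,McN23,BH26} that the choices do not matter. The ring $eRe$ is local, as $e$ is primitive and $\Lambda$ is complete local. Its maximal ideal is the kernel of generic restriction $eRe\to\Lambda/\ell\Lambda$. Given another choice $(g',e')$, the closure of the graph of the birational map between $M$ and $M'$ gives algebraic morphisms $a:g_*\one\to g'_*\one$ and $b:g'_*\one\to g_*\one$ which are generically the identity. Hence $ebe'ae$ and $e'aebe'$ are units in their respective local rings, and $e'ae:\im(e)\to\im(e')$ is an isomorphism.

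The next lemma is standard, and is also used in \cite{BH26}.

\begin{lem}\label{Lem: BS}
There are algebraic idempotent endomorphisms $e_x$ of $\pi_*\one$ and $e^z$ of $\pi'_*\one$ with images $\sE_x(-|x|)$ and $\sE^z(|z|-N)$.
\end{lem}

\begin{proof}
By (P1) and symmetry, it suffices to show that every endomorphism of $\pi_*\one$ is algebraic. A Bott--Samelson map is a trivial fibration over each Schubert cell, by equivariance. Its fibres are paved by affine spaces, by induction on the length of the word. Indeed, after appending a simple reflection $s$, the new fibre over $yB$ is the old preimage of the line $y\overline{BsB}/B$. This line consists of a point in one of $C_y,C_{ys}$ and an affine line in the other. It follows that $\widetilde X_x\times_X\widetilde X_x$ is paved by affine spaces, so its Borel--Moore homology is spanned by the classes of their closures.\footnote{In the \'etale setting the paving is defined over $\F_q$ and there is no odd homology over $\overline{\F}_q$. By the Hochschild--Serre sequence, $\pi_*\one$ therefore has the same endomorphisms over both fields. We give $\sE_x$ the $\F_q$-structure coming from $e_x$, and likewise for $\sE^z$.}
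\end{proof}

\subsection{The tensor product is the geometric extension}\label{Ssec: tensor}

For a locally closed subvariety $i:S\hookrightarrow Y$ and a sheaf $\cF$ on $Y$, adjunction gives a natural map
\[
\theta_S(\cF):i^!\cF=i^*i_!i^!\cF\longrightarrow i^*\cF.
\]
This is the map underlying the intersection forms of \cite[\S3]{JMW14}. It commutes with smooth pullback, and with external products by the K\"unneth formula \cite[\S4.2]{BBD82}, \cite[\S2.9]{Ach21}. It is invertible if $\cF$ is supported on a closed subset in which $S$ is open.

\begin{prop}\label{Prop: indecomposable}
The sheaf $\cK$ is indecomposable.
\end{prop}

\begin{proof}
We first show that $\theta_{C_y}(\sE_x)$ is divisible by $\ell$ for $y<x$. By (P2), and because $C_y$ is an affine space, this map is a matrix over $\Lambda$. Let $V=\bigcup_{w\geq y}C_w$, an open set in which $C_y$ is closed. A unit entry in the matrix would give, by adjunction, maps
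\[
\one_{C_y}(n)\to\sE_x|_V\to\one_{C_y}(n)
\]
with invertible composite. Since $V$ also contains $C_x$, this contradicts (P3). Translating by $w_0$, we see that $\theta_{C^w}(\sE^z)$ is divisible by $\ell$ for $w>z$.

The sets $S=C_y\cap C^w$ with $y\leq x$ and $w\geq z$ partition $X_x^z$. Equivariance gives
\[
\mu^{-1}(C_y\times C^w)=H\times S,\qquad \mu^*(\sE_x\boxtimes\sE^z)(-N)\cong\pr^*\cK.
\]
Both $\mu$ and $\pr$ are smooth, so on $H\times S$ we may identify
\[
\pr^*\theta_S(\cK)=\mu^*\big(\theta_{C_y}(\sE_x)\boxtimes\theta_{C^w}(\sE^z)\big)(-N).
\]
Restricting to $\{1\}\times S$ shows that $\theta_S(\cK)$ is divisible by $\ell$ whenever $(y,w)\neq(x,z)$.

On the connected variety $C_x\cap C^z$ we have $\cK\cong\one(d)$. So in any decomposition $\cK=\cF\oplus\cF'$ one summand, say $\cF$, vanishes there. Suppose $\cF\neq0$. List the sets $S$ by increasing $|y|-|w|$, so that every initial union is closed, and take the last $S$ on which $\cF$ is nonzero. Then $\theta_S(\cF)$ is invertible. As a summand of $\theta_S(\cK)$, it is also divisible by $\ell$. By Nakayama's lemma the stalks of $\cF$ along $S$ vanish, a contradiction.
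\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: tensor}]
By Lemma \ref{Lem: BS} and smooth base change in \eqref{Eqn: square}, $\mu^*(e_x\boxtimes e^z)$ is an algebraic idempotent endomorphism of $(\id\times f)_*\one=\pr^*f_*\one$. It is represented by a cycle on $H\times(A\times_XA)$. Since $H$ is an affine space, flat pullback
\[
\CH_d(A\times_XA)\to\CH_{d+2N}\big(H\times(A\times_XA)\big)
\]
is surjective \cite[Proposition 1.9]{Ful98}. Hence
\[
\mu^*(e_x\boxtimes e^z)=\pr^*e
\]
for some algebraic endomorphism $e$ of $f_*\one$. Restrict this equation to $\{1\}\times X$, where $\pr$ is the identity and $\mu$ is the diagonal. We find that $e$ is an idempotent with image
\[
\sE_x(-|x|)\otimes\sE^z(|z|-N)=\cK(-d).
\]
It is the identity over $C_x\cap C^z$, and it is primitive by Proposition \ref{Prop: indecomposable}. By Corollary \ref{Cor: resolution} and the definition of the extension, $\cK(-d)\cong\sE(X_x^z)$.
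\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: main}]
Apply Theorem \ref{Thm: tensor} and Proposition \ref{Prop: cohomology} to $\check G$. They show that $\grrk\bH^\bullet(\check{\sE}_x^z)$ is the sum in Proposition \ref{Prop: JH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: ranks}]
Theorem \ref{Thm: tensor} and Proposition \ref{Prop: cohomology} give freeness, parity and the first expression. Translation by $w_0$ carries $\cK$ to $\sE_{w_0z}\otimes\sE^{w_0x}(-N)$, and Proposition \ref{Prop: cohomology} for this sheaf gives the second. The third follows from the first and the identity $\overline{\lh_{y,x}}=\sum_{y'}r_{y,y'}\,\lh_{y',x}$, which is the bar invariance of the $\ell$-canonical basis \cite[\S4]{JW17} written in coordinates.
\end{proof}

\begin{rem}
We have shown that $\sE(X_x^z)$ is an indecomposable summand of $f_*\one$ with dense support. It is therefore the ordinary geometric extension of \cite{HW25,McN23}, and Theorems \ref{Thm: ungraded}--\ref{Thm: tensor} hold with either definition. For $\ell=0$, the decomposition theorem \cite{BBD82} identifies $\sE_x^z$ with the intersection cohomology sheaf of $X_x^z$.
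\end{rem}

{\footnotesize
\begin{thebibliography}{AMRW}

\bibitem[Ach]{Ach21}
P. Achar,
\emph{Perverse sheaves and applications to representation theory},
Math. Surveys Monogr. \textbf{258}, Amer. Math. Soc., 2021.

\bibitem[AMRW]{AMRW19}
P. Achar, S. Makisumi, S. Riche and G. Williamson,
\emph{Koszul duality for Kac--Moody groups and characters of tilting modules},
J. Amer. Math. Soc. \textbf{32} (2019), 261--310.

\bibitem[AR]{AR16}
P. Achar and S. Riche,
\emph{Modular perverse sheaves on flag varieties, II: Koszul duality and formality},
Duke Math. J. \textbf{165} (2016), 161--215.

\bibitem[ARV]{ARV20}
P. Achar, S. Riche and C. Vay,
\emph{Mixed perverse sheaves on flag varieties for Coxeter groups},
Canad. J. Math. \textbf{72} (2020), 1--55.

\bibitem[BH]{BH26}
J. Baine and C. Hone,
\emph{The geometry of tilting composition series via Richardson varieties},
Jan. 2026, arXiv:2601.16937.

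\bibitem[BBD]{BBD82}
A. Beilinson, J. Bernstein and P. Deligne,
\emph{Faisceaux pervers},
Ast\'erisque \textbf{100} (1982).

\bibitem[CH]{CH00}
A. Corti and M. Hanamura,
\emph{Motivic decomposition and intersection Chow groups, I},
Duke Math. J. \textbf{103} (2000), 459--522.

\bibitem[DL]{DL23}
M. Dyer and G. Lusztig,
\emph{A study of intersections of Schubert varieties},
Jul. 2023, arXiv:2307.04646.

\bibitem[Ful]{Ful98}
W. Fulton,
\emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[HW]{HW25}
C. Hone and G. Williamson,
\emph{Geometric extensions},
Int. Math. Res. Not. (2025), no. 11.

\bibitem[JW]{JW17}
L. T. Jensen and G. Williamson,
\emph{The $p$-canonical basis for Hecke algebras},
Contemp. Math. \textbf{683} (2017), 333--361.

\bibitem[JMW]{JMW14}
D. Juteau, C. Mautner and G. Williamson,
\emph{Parity sheaves},
J. Amer. Math. Soc. \textbf{27} (2014), 1169--1212.

\bibitem[Kir]{Kir88}
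F. Kirwan,
\emph{Intersection homology and torus actions},
J. Amer. Math. Soc. \textbf{1} (1988), 385--400.

\bibitem[Kle]{Kle74}
S. Kleiman,
\emph{The transversality of a general translate},
Compositio Math. \textbf{28} (1974), 287--297.

\bibitem[KLS]{KLS14}
A. Knutson, T. Lam and D. Speyer,
\emph{Projections of Richardson varieties},
J. Reine Angew. Math. \textbf{687} (2014), 133--157.

\bibitem[KWY]{KWY13}
A. Knutson, A. Woo and A. Yong,
\emph{Singularities of Richardson varieties},
Math. Res. Lett. \textbf{20} (2013), 391--400.

\bibitem[MR]{MR18}
C. Mautner and S. Riche,
\emph{Exotic tilting sheaves, parity sheaves on affine Grassmannians, and the Mirkovi\'c--Vilonen conjecture},
J. Eur. Math. Soc. \textbf{20} (2018), 2259--2332.

\bibitem[McN]{McN23}
P. McNamara,
\emph{Non-perverse parity sheaves on the flag variety},
Nagoya Math. J. \textbf{249} (2023), 1--10.

\bibitem[Pro]{Pro18}
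N. Proudfoot,
\emph{The algebraic geometry of Kazhdan--Lusztig--Stanley polynomials},
EMS Surv. Math. Sci. \textbf{5} (2018), 99--127.

\bibitem[Ric]{Ric92}
R. Richardson,
\emph{Intersections of double cosets in algebraic groups},
Indag. Math. \textbf{3} (1992), 69--77.

\bibitem[RV]{RV24}
S. Riche and C. Vay,
\emph{Koszul duality for Coxeter groups},
Ann. Represent. Theory \textbf{1} (2024), 335--374.

\bibitem[RW]{RW18}
S. Riche and G. Williamson,
\emph{Tilting modules and the $p$-canonical basis},
Ast\'erisque \textbf{397} (2018).

\bibitem[Spr]{Spr84}
T. A. Springer,
\emph{A purity result for fixed point varieties in flag manifolds},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{31} (1984), 271--282.

\end{thebibliography}
}
\end{document}
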